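\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{de}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\partial}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\ds}{\,\mathrm{d}s}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of the Equivalence of Viscosity and Weak Solutions to Trudinger's Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Lindqvist, Parviainen and Siltakoski showed that non-negative viscosity solutions of
$$\dd_t\left(|u|^{p-2}u\right)\,=\,\dv(|\nabla u|^{p-2}\nabla u),\qquad p\geq 2,$$
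are the same as non-negative weak solutions. We give a short direct proof, which needs no assumption on the sign.
\end{abstract}

\bigskip
{\small\textsf{AMS Classification 2020}: 35D40, 35D30, 35K65, 35K92}

\section{Introduction}

This note concerns Trudinger's Equation \cite{T},
\begin{equation}\label{trudinger}
\dd_t\left(|u|^{p-2}u\right)\,=\,\Delta_pu\quad\text{in}\quad\Om_T=\Om\times(0,T),
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$ and $p\geq2$. For $p>2$ the coefficient $(p-1)|u|^{p-2}$ of $u_t$ depends on the solution and vanishes with it. This makes it difficult to compare the two usual interpretations of the equation:
\begin{itemize}
\item \textsf{Weak Solutions} have a spatial gradient in $L^p_{loc}$ and satisfy \eqref{trudinger} in the sense of distributions. (Definition \ref{weakdef})
\item \textsf{Viscosity Solutions} are only assumed to be continuous, and the equation is imposed on smooth functions that touch them. (Definition \ref{viscdef})
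\end{itemize}
For non-negative functions, the following is the main theorem of Lindqvist, Parviainen and Siltakoski in \cite{LPS2}. The sign-changing case appears to be new.

\begin{thm}\label{thmI}
Let $p\geq2$. Every viscosity solution in $\Om_T$, whatever its sign, belongs to $L^p_{loc}\bigl(0,T;W^{1,p}_{loc}(\Om)\bigr)$ and is a weak solution. The same holds for supersolutions and for subsolutions.
\end{thm}

The proof in \cite{LPS2} starts from the strictly positive case, which was settled in \cite{LPS1}. There the equation is divided by $u^{p-2}$, and the error caused by an inf-convolution is estimated with the Theorem on Sums. The zeros are then handled in \cite{LPS2} by truncation for subsolutions, and by two barriers and the Comparison Principle of \cite{ALP} for supersolutions.

None of these steps is needed here. We do not divide, so the error of the inf-convolution is just a small constant times its time derivative. We then take a further \emph{minimum over a sliding time interval} of length $2\delta$. This keeps the differential inequality, and it forces the $L^1$-norm of the time derivative to be $O(1/\delta)$. The small constant does not depend on $\delta$, so the error can be made to tend to zero in $L^1$. One energy inequality then allows us to pass to the limit. The zero set plays no role, and the deepest result used is Alexandrov's theorem on concave functions.

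The converse is \cite[Theorem 2]{LPS2}; see Lindgren and Lindqvist \cite{LL} for non-negative solutions. We include a direct proof, so that neither direction depends on a comparison theorem.

\begin{thm}\label{thmII}
Let $p\geq2$. Every weak solution in $\Om_T$ is a viscosity solution. The same holds for continuous supersolutions and subsolutions.
\end{thm}

The route through inf-convolutions, Alexandrov's theorem and Fatou's lemma is due to Julin and Juutinen \cite{JJ}. It was adapted to parabolic equations in \cite{PV} and \cite{S}, and is also followed in \cite{LPS1}. Testing with an exponential time average to get convergence of gradients is a method of Landes \cite{La}. Xue and Zhang \cite{XZ} have proved the equivalence for non-negative solutions of the fractional Trudinger Equation, by a multiplicative regularization and a study of the zero set. For the converse they compare with smooth functions through a relative energy, as we do in Section \ref{weakvisc}. Infima over translates of a fixed set are a familiar regularization in free boundary problems; see Kim and Po\v{z}\'ar \cite{KP} for elliptic-parabolic equations. The new point here is to use such an infimum to bound the variation in time, and thereby the error.

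\section{Definitions and Standard Tools}

Throughout, $\Om\subset\R^n$ is a bounded open set and $p\geq2$. Points of $\R^{n+1}$ are written $z=(x,t)$. The symbol $\nabla$ refers to the variable $x$, and $D$ to all $n+1$ variables. Put
$$b(s)\,=\,|s|^{p-2}s,\qquad A(\xi)\,=\,|\xi|^{p-2}\xi.$$
Both are of class $C^1$, the function $b$ is increasing, and $A$ is the gradient of the convex function $|\xi|^p/p$. Thus $\Delta_p\phi=\tr\bigl(A'(\nabla\phi)\nabla^2\phi\bigr)$, where the matrix $A'$ is positive semidefinite.

\begin{de}\label{weakdef}
A continuous function $v\in L^p_{loc}\bigl(0,T;W^{1,p}_{loc}(\Om)\bigr)$ is a \emph{weak supersolution} in $\Om_T$ if
\begin{equation}\label{weak}
\int_{\Om_T}\bigl(-b(v)\,\phi_t+\langle A(\nabla v),\nabla\phi\rangle\bigr)\dz\,\geq\,0
\end{equation}
whenever $0\leq\phi\in C_0^\infty(\Om_T)$.
\end{de}

\begin{de}\label{viscdef}
A continuous function $v:\Om_T\to\R$ is a \emph{viscosity supersolution} if
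\begin{equation}\label{visc}
b'(v(z_0))\,\phi_t(z_0)-\Delta_p\phi(z_0)\,\geq\,0
\end{equation}
whenever a $C^2$-function $\phi$ touches $v$ from below at $z_0\in\Om_T$, that is, $\phi(z_0)=v(z_0)$ and $\phi\leq v$ near $z_0$.
\end{de}

In either sense, $u$ is a \emph{subsolution} if $-u$ is a supersolution, and a \emph{solution} if it is both. It therefore suffices to prove the theorems for supersolutions. As in \cite{LPS2}, continuity is a standing assumption; for weak solutions it amounts to a choice of representative \cite{BDL}.

\medskip
\noindent\textbf{Remark.}
\begin{enumerate}
\item Definition \ref{viscdef} is unchanged if one requires $\phi\in C^2(\Om_T)$ and $\phi\leq v$ in all of $\Om_T$. Indeed, $\phi$ can be replaced by $\chi\phi+(1-\chi)g$, where $\chi$ is a cut-off function around $z_0$ and $g$ is a smooth minorant of $v$.
\item We call a function $w$ \emph{admissible} if it is continuous and has weak derivatives $w_t\in L^\infty_{loc}$ and $\nabla w\in L^p_{loc}$. By mollification, \eqref{weak} extends to admissible $\phi\geq0$ with compact support. The same applies to \eqref{approx} below.
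\end{enumerate}

\paragraph{Semiconcave Functions.} Let $W:\R^{n+1}\to\R$ be such that $W(z)-K|z|^2$ is concave for some $K>0$. Then $W$ is locally Lipschitz. By \emph{Alexandrov's theorem} \cite[Section 6.4]{EG}, at almost every $z$ there is an expansion
\begin{equation}\label{alex}
W(z+y)\,=\,W(z)+\langle DW(z),y\rangle+\tfrac12\langle D^2W(z)y,y\rangle+o(|y|^2).
\end{equation}
At such points, $\Delta_pW$ denotes the value computed from this expansion. The next lemma is the argument of \cite{JJ}.

\begin{lem}\label{fatou}
For such $W$ and for $0\leq\phi\in C_0^\infty(\R^{n+1})$,
$$\int\langle A(\nabla W),\nabla\phi\rangle\dz\,\geq\,-\int\phi\,\Delta_pW\dz.$$
\end{lem}

\begin{proof}
Equality holds for the standard mollifications $W_j$ of $W$. Convolving \eqref{alex} with the derivatives of the kernel shows that $DW_j\to DW$ and $D^2W_j\to D^2W$ almost everywhere. On $\supp\phi$ the gradients $DW_j$ are uniformly bounded and $D^2W_j\leq2KI$, so $\Delta_pW_j$ is uniformly bounded from above. Use dominated convergence on the left and Fatou's lemma on the right.
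\end{proof}

\paragraph{The Time Derivative.} Define
$$G(r,\ell)\,=\,\int_r^\ell\bigl(b(s)-b(r)\bigr)\ds,$$
a relative form of the energy of Alt and Luckhaus \cite{AL}. For admissible $u$ and $w$, the chain rule gives
\begin{equation}\label{chain}
(w-u)\,\dd_tb(u)\,=\,\bigl(b(w)-b(u)\bigr)w_t-\dd_tG(u,w).
\end{equation}
Admissible functions are supplied by the exponential average of \cite{La}, which we use in both directions of time.

\begin{lem}\label{landes}
Let $v$ be continuous in an open set $Q\subset\R^{n+1}$, with $\nabla v\in L^p_{loc}(Q)$, and let $U\Subset Q$ be open. There are admissible functions $v^h$ on $\R^{n+1}$, $h\neq0$, with $|v^h|\leq\sup_Q|v|$, such that $v^h\to v$ uniformly on $\overline U$ and $\nabla v^h\to\nabla v$ in $L^p(U)$ as $h\to0$, and
\begin{equation}\label{sign}
h\,\bigl(b(v)-b(v^h)\bigr)\,\dd_tv^h\,\geq\,0\quad\text{in}\quad U.
\end{equation}
\end{lem}

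\begin{proof}
Multiply $v$ by a cut-off function in $C_0^\infty(Q)$ which equals $1$ on $\overline U$, extend it by zero, and set
$$v^h(x,t)\,=\,\int_0^\infty e^{-s}\,v(x,t-hs)\ds.$$
The convergences follow from uniform continuity and from the continuity of translations in $L^p$. Substituting $s'=t-hs$ and differentiating, we get $h\,\dd_tv^h=v-v^h$. Since $b$ is increasing, \eqref{sign} follows.
\end{proof}

\section{From Weak to Viscosity Solutions}\label{weakvisc}

\begin{proof}[Proof of Theorem \ref{thmII}]
Let $v$ be a weak supersolution. Suppose that $\phi$ touches $v$ from below at $z_0$ and that \eqref{visc} fails. After subtracting $|z-z_0|^4$ from $\phi$, the touching is strict. By continuity, there are $\kappa>0$, an open interval $J$, and a ball $U\Subset\Om_T$ centred at $z_0$ such that $v$ and $\phi$ map $\overline U$ into $J$, $\phi<v$ on $\dd U$, and
\begin{equation}\label{strict}
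b'(s)\,\phi_t-\Delta_p\phi\,\leq\,-\kappa\quad\text{in }U,\quad\text{for all }s\in J.
\end{equation}
Fix $\sigma>0$ so small that $\psi=\phi+\sigma$ has the same properties.

Let $u=v^h$ be given by Lemma \ref{landes}, with $h<0$. For small $|h|$ we have $u(\overline U)\subset J$ and $\psi<u$ on $\dd U$. Hence $\eta=(\psi-u)_+$, restricted to $U$, is an admissible test function with compact support in $U$. By \eqref{sign} and the monotonicity of $A$,
\begin{align*}
-\bigl(b(v)-b(u)\bigr)\eta_t\,&\leq\,|b(v)-b(u)|\,|\psi_t|,\\
\langle A(\nabla v)-A(\nabla\psi),\nabla\eta\rangle\,&\leq\,|A(\nabla v)-A(\nabla\psi)|\,|\nabla v-\nabla u|.
\end{align*}
Both right-hand sides tend to zero in $L^1(U)$ as $h\to0$. Testing \eqref{weak} with $\eta$, we therefore obtain
\begin{align*}
0\,&\leq\,\int_U\bigl(-b(u)\,\eta_t+\langle A(\nabla\psi),\nabla\eta\rangle\bigr)\dz+o(1)\\
&=\,\int_U\eta\,\bigl(\dd_tb(u)-\Delta_p\psi\bigr)\dz+o(1)\\
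&=\,\int_{\{\eta>0\}}\Bigl(\bigl(b(\psi)-b(u)\bigr)\psi_t-(\psi-u)\Delta_p\psi\Bigr)\dz+o(1)\\
&\leq\,-\kappa\int_U\eta\dz+o(1).
\end{align*}
The third line is \eqref{chain} with $w=u+\eta$, since $G(u,u+\eta)$ has compact support in $U$. The last line follows from the mean value theorem and \eqref{strict}. In the limit, $\int_U(\psi-v)_+\dz=0$. This contradicts $\psi(z_0)=v(z_0)+\sigma$.
\end{proof}

\section{From Viscosity to Weak Solutions}

\paragraph{The Approximation.} A sliding minimum of a bounded function cannot oscillate much.

\begin{lem}[\textsf{Sliding minimum}]\label{slide}
Let $f:\R\to[-M,M]$ be continuous and let $\delta>0$. On any interval of length $2\delta$, the function
$$g(t)\,=\,\min_{|\tau|\leq\delta}f(t+\tau)$$
has total variation at most $4M$.
\end{lem}

\begin{proof}
For $t\in[c-\delta,c+\delta]$, split the window at $c$:\footnote{The same splitting underlies a well-known algorithm for running minima \cite{vH}.}
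$$g(t)\,=\,\min\Bigl\{\,\min_{[t-\delta,\,c]}f,\ \min_{[c,\,t+\delta]}f\,\Bigr\}.$$
The first entry is non-decreasing in $t$ and the second is non-increasing, so each has variation at most $2M$. The variation of their minimum is at most the sum of the two variations.
\end{proof}

\begin{prop}[\textsf{Approximation}]\label{approximation}
Let $v$ be a viscosity supersolution in $\Om_T$ and let $Q\Subset\Om_T$ be open. There are Lipschitz functions $v_k$ and bounded functions $f_k\geq0$ on $Q$ such that $v_k\to v$ uniformly in $Q$, $f_k\to0$ in $L^1(Q)$, and
\begin{equation}\label{approx}
\int_Q\bigl(\phi\,\dd_tb(v_k)+\langle A(\nabla v_k),\nabla\phi\rangle+f_k\,\phi\bigr)\dz\,\geq\,0
\end{equation}
whenever $0\leq\phi\in C_0^\infty(Q)$.
\end{prop}

\begin{proof}
After multiplication by a cut-off function, $v$ is continuous with compact support in $\R^{n+1}$ and is a viscosity supersolution in a neighbourhood of $\overline Q$. Let $M=\max|v|$, and let $\omega$ be the modulus of continuity of the uniformly continuous function $b'\circ v$. For $\e,\delta\in(0,1)$, define
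\begin{equation}\label{W}
W(z)\,=\,\min_{|\tau|\leq\delta}\ \min_{z'\in\R^{n+1}}\Bigl\{v(z')+\frac{|z+(0,\tau)-z'|^2}{2\e}\Bigr\}.
\end{equation}
The function $W(z)-|z|^2/(2\e)$ is a minimum of affine functions, hence concave. Moreover, $W$ is the sliding minimum in time of the usual inf-convolution, whose values lie in $[-M,M]$. Lemma \ref{slide}, applied for each fixed $x$, gives
\begin{equation}\label{BV}
\int_Q|W_t|\dz\,\leq\,4M|\Om|\Bigl(1+\frac{T}{2\delta}\Bigr)\,\leq\,\frac{C}{\delta},
\end{equation}
where $C$ does not depend on $\e$ or $\delta$.

Given $z\in Q$, let $(\tau,z')$ be a minimizer in \eqref{W} and put $\tilde z=z+(0,\tau)$. Comparison with the competitor $(\tau,\tilde z)$ shows that
$$v(z')\,\leq\,W(z)\,\leq\,v(\tilde z),\qquad|z'-\tilde z|\,\leq\,\rho:=2\sqrt{M\e}.$$
Thus $W(z)$ is a value of $v$ on the segment from $z'$ to $\tilde z$, and so
\begin{equation}\label{coefficient}
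|b'(W(z))-b'(v(z'))|\,\leq\,\omega(\rho).
\end{equation}
This bound does not involve $\delta$. The segment lies within distance $\delta+\rho$ of $z$. Hence $W\to v$ uniformly in $Q$ as $\e,\delta\to0$, and for small $\e,\delta$ the point $z'$ lies in the open set where $v$ is a viscosity supersolution.

Suppose now that the expansion \eqref{alex} holds at $z$. Using the competitor $(\tau,z'+y)$ for $W(z+y)$, we find
$$v(z'+y)-v(z')\,\geq\,W(z+y)-W(z),\qquad y\in\R^{n+1}.$$
Therefore, for each $\sigma>0$, the polynomial
$$z'+y\ \longmapsto\ v(z')+\langle DW(z),y\rangle+\tfrac12\langle D^2W(z)y,y\rangle-\sigma|y|^2$$
touches $v$ from below at $z'$. Applying \eqref{visc} and letting $\sigma\to0$, we get $b'(v(z'))\,W_t(z)\geq\Delta_pW(z)$. Together with \eqref{coefficient}, this gives
$$\dd_tb(W)-\Delta_pW+\omega(\rho)|W_t|\,\geq\,0\quad\text{a.e.\ in }Q.$$
By Lemma \ref{fatou}, inequality \eqref{approx} holds for $v_k=W$ and $f_k=\omega(\rho)|W_t|$.

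Finally, for large $k$ take $\delta=1/k$, and then take $\e\leq1/k$ so small that $\omega(\rho)\leq1/k^2$. By \eqref{BV}, $\|f_k\|_{L^1(Q)}\leq C/k$.
\end{proof}

\paragraph{Passage to the Limit.} A single inequality gives both the existence of $\nabla v$ and the convergence of the gradients.

\begin{lem}[\textsf{Strong convergence}]\label{strong}
In Proposition \ref{approximation}, the weak gradient $\nabla v$ exists in $L^p_{loc}(Q)$, and $\nabla v_k\to\nabla v$ in $L^p_{loc}(Q)$.
\end{lem}

\begin{proof}
All norms and integrals are taken over $Q$. We have $|v_k|,|v|\leq M$, and we may assume $\|f_k\|_1\leq1$. Fix $\zeta\in C_0^\infty(Q)$ with $0\leq\zeta\leq1$. Given an admissible $w$ with $|w|\leq M$, we test \eqref{approx} with
$$\phi\,=\,\zeta^p(\theta+w-v_k),\qquad\theta\,=\,\max_{\supp\zeta}|w-v_k|.$$
Note that $0\leq\phi\leq2\theta\zeta^p$, so that $\int f_k\phi\dz\leq2\theta$. By \eqref{chain} and integration by parts,
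\begin{align*}
\int\phi\,\dd_tb(v_k)\dz\,={}&\int\zeta^p\bigl(b(w)-b(v_k)\bigr)w_t\dz\\
&+\int\bigl(G(v_k,w)-\theta\,b(v_k)\bigr)\,\dd_t(\zeta^p)\dz,
\end{align*}
and the last integral is at most $3\theta M^{p-1}\|\dd_t(\zeta^p)\|_1$. By the convexity of $|\xi|^p$ and H\"older's Inequality,
\begin{align*}
\int\langle A(\nabla v_k),\nabla\phi\rangle\dz\,\leq{}&\tfrac1p\|\zeta\nabla w\|_p^p-\tfrac1p\|\zeta\nabla v_k\|_p^p\\
&+2p\,\theta\,\|\nabla\zeta\|_p\,\|\zeta\nabla v_k\|_p^{p-1}.
\end{align*}
Altogether,
\begin{equation}\label{energy}
\begin{split}
\|\zeta\nabla v_k\|_p^p\,\leq\,\|\zeta\nabla w\|_p^p&+p\int\zeta^p\bigl(b(w)-b(v_k)\bigr)w_t\dz\\
&+C\theta\,\bigl(1+\|\zeta\nabla v_k\|_p^{p-1}\bigr),
\end{split}
\end{equation}
where $C$ depends only on $p$, $M$, and bounds for $\|\nabla\zeta\|_p$ and $\|\dd_t(\zeta^p)\|_1$.

First take $w=0$. Then $\theta\leq M$, and \eqref{energy} shows that $\|\zeta\nabla v_k\|_p$ is bounded in $k$. Since $\zeta$ is arbitrary and $v_k\to v$ uniformly, $\nabla v\in L^p_{loc}(Q)$ and $\nabla v_k\rightharpoonup\nabla v$ weakly in $L^p_{loc}(Q)$.

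Now Lemma \ref{landes} applies to $v$, with $U\supset\supp\zeta$. Take $w=v^h$ with a fixed $h>0$. As $k\to\infty$, the integral in \eqref{energy} tends to
$$\int\zeta^p\bigl(b(v^h)-b(v)\bigr)\dd_tv^h\dz,$$
which is non-positive by \eqref{sign}. Hence
$$\limsup_{k\to\infty}\|\zeta\nabla v_k\|_p^p\,\leq\,\|\zeta\nabla v^h\|_p^p+C'\max_{\supp\zeta}|v^h-v|,$$
with $C'$ independent of $h$. Letting $h\to0$, we arrive at
$$\limsup_{k\to\infty}\|\zeta\nabla v_k\|_p\,\leq\,\|\zeta\nabla v\|_p.$$
Since $L^p(Q;\R^n)$ is uniformly convex, the weak convergence of $\zeta\nabla v_k$ to $\zeta\nabla v$ is therefore strong.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
Let $v$ be a viscosity supersolution. Lemma \ref{strong} holds for every open $Q\Subset\Om_T$, so $v\in L^p_{loc}\bigl(0,T;W^{1,p}_{loc}(\Om)\bigr)$. Given $0\leq\phi\in C_0^\infty(\Om_T)$, choose $Q\supset\supp\phi$ and write \eqref{approx} as
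$$\int_Q\bigl(-b(v_k)\,\phi_t+\langle A(\nabla v_k),\nabla\phi\rangle+f_k\,\phi\bigr)\dz\,\geq\,0.$$
Here $b(v_k)\to b(v)$ uniformly, $A(\nabla v_k)\to A(\nabla v)$ in $L^{p/(p-1)}_{loc}(Q)$, and $f_k\to0$ in $L^1(Q)$. In the limit we obtain \eqref{weak}. For a subsolution $u$, apply this to $-u$.
\end{proof}

\noindent\textbf{Remark.}
\begin{enumerate}
\item A bounded viscosity supersolution belongs to $L^p\bigl(0,T;W^{1,p}_{loc}(\Om)\bigr)$, as shown in \cite{LPS2} in the non-negative case. To see this, use \eqref{energy} with $w=0$ and $\zeta=\zeta_1(x)\zeta_2(t)$, where $\zeta_2$ rises once from $0$ to $1$ and falls once. Then $M\leq\sup_{\Om_T}|v|$ and $\|\dd_t(\zeta^p)\|_1\leq2|\Om|$, so the resulting bound does not depend on $\zeta_2$.
\item Locally bounded weak solutions of any sign are locally H\"older continuous \cite[Theorem 1.1]{BDL}. By Theorem \ref{thmI}, so are all viscosity solutions.
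\item The homogeneity of the equation was never used. With $M^{p-1}$ replaced by $\max_{[-M,M]}|b|$, the same proofs give the equivalence for continuous solutions of $\dd_tb(u)=\Delta_pu$, where $p\geq2$ and $b\in C^1(\R)$ is any non-decreasing function.
\end{enumerate}

\end{document}
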